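# ON THE CLASSICAL COUNTERPART OF q-DEFORMED BOSONS IN THE TIME-DEPENDENT VARIATIONAL METHOD: CLASSIFICATION, INVERSION AND ALL-TIME ACCURACY

Claude

*Autonomous unpublished manuscript*

**Abstract.** The commutator of a deformed boson is the integral of its variational Poisson bracket over a cell in phase space. We show that these cells determine any monotone deformation, and we characterize the cells which occur. They are all equal only for the ordinary, the $su(2)$ and the $su(1,1)$ coherent states. For the standard $q$-deformations, the canonical variable is inverted to within half a boson. For a resonantly amplified oscillator, the variational boson number is shown to follow the exact one at all times, with a universal bound on the time shift.

## 1. INTRODUCTION

The time-dependent variational method turns a family of trial states into a classical phase space. Kuriyama, C. Providência, J. da Providência, Tsue and Yamamura [1,2] applied it to the coherent states of an arbitrary deformed boson. They found that the commutator of this boson is a difference in the boson number, while the Poisson bracket is a derivative. From this analogy they identified a classical counterpart.

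Three questions were left open. First, the function which is differenced and the function which is differentiated are not the same, and their relation was not examined. Second, the canonical variable could not in general be inverted. Third, no estimate was given for the error of the variational motion. The aim of this paper is to answer the first question for all monotone deformations, and the other two for classes defined by convexity alone.

The closest earlier results known to us are the following.

- In the $f$-oscillator theory [3], one function is used on both the classical and the quantum side by definition.
- The Poisson, binomial and negative binomial laws have been characterized by identities in a continuous parameter [4,5]. Miles and Williamson [6] characterized the exponential function by one integral condition per coefficient, and Sun and Sun [7] treated a one-parameter family of such conditions. Our conditions are of a different kind and allow infinitely many free parameters.
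- For the $su(1,1)$ eigenstates, the inversion problem concerns a ratio of Bessel functions, for which good bounds are known [8].
- The error bounds for variational Gaussians in Ref. [9] need a small parameter and grow with time. On a chain with growing couplings, a classical trajectory is commonly used as an approximation [10]. A Lieb–Robinson bound in a transport distance was proved in Ref. [11], but it limits the speed only from above. Our estimate is two-sided, uniform in time, and needs no small parameter.

In §2 the scheme is recalled and the cells are defined. Section 3 prepares comparison lemmas. Section 4 contains the central existence and uniqueness theorem, and §5 treats equal cells. The inversion is given in §6 and the amplified oscillator in §7. Two remarks close the paper in §8.

## 2. THE DEFORMED BOSON AND ITS CLASSICAL COUNTERPART

Let $\hat c$ be a boson and $\hat N=\hat c^*\hat c$. For a positive function $f_0$, Ref. [1] introduces

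$$
\hat\gamma=f_0(\hat N)^{-1}\hat c,\qquad \hat\gamma^*\hat\gamma=[\hat N],\qquad [n]=nf_0(n-1)^{-2},\qquad [0]=0,
$$

$$
|c\rangle=\Gamma(x)^{-1/2}\sum_k\frac{\gamma^k}{\sqrt{[k]!}}|k\rangle,\qquad \Gamma(x)=\sum_k\frac{x^k}{[k]!},\qquad x=|\gamma|^2 .
\tag{2.1}
$$

By a *deformation of length* $L\le\infty$ we mean positive numbers $[k]$, $1\le k\le L$, with the convention $[k]=\infty$ for $k>L$. Finite length gives the state $|c_P\rangle$ of Ref. [1]. Its state $|c_Q\rangle$ reduces to infinite length by a shift of the boson number. Multiplying all $[k]$ by one constant only rescales $\gamma$. The normalization of Ref. [1] is $[1]=1$.

The boson number has the law $p_k=x^k/([k]!\,\Gamma)$, with mean $N(x)=x\Gamma'/\Gamma$. Since $x\,dN/dx$ is the variance, $N(x)$ is strictly increasing. We denote its inverse by $\Phi$. The canonical variable $z$ and the Poisson bracket of Ref. [1] satisfy

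$$
|z|^2=N,\qquad \gamma=z\sqrt{\Phi(N)/N},\qquad [\gamma,\gamma^*]_P=\Phi'(N).
\tag{2.2}
$$

Define the *matching numbers* by

$$
\nu_0=0,\qquad \nu_n=N([n]),\quad\text{that is,}\quad \Phi(\nu_n)=[n].
\tag{2.3}
$$

They do not depend on the scale. Whenever they are finite, the analogy of Ref. [1] becomes an identity:

$$
\langle n|[\hat\gamma,\hat\gamma^*]|n\rangle=[n+1]-[n]=\int_{\nu_n}^{\nu_{n+1}}[\gamma,\gamma^*]_P\,dN\qquad(0\le n<L).
\tag{2.4}
$$

We call the ring $\nu_n\le|z|^2\le\nu_{n+1}$ the $n$-th *cell*. Width one corresponds to one Planck cell.

A deformation is called *monotone* if $[n]$ is nondecreasing and, for $L=\infty$, not eventually constant. This holds exactly when the $\nu_n$ are finite and nondecreasing. Indeed, $N(x)$ is strictly increasing, and for an infinite nondecreasing sequence the series (2.1) converges exactly for $x<\lim[k]$.

## 3. COMPARISON OF TWO DEFORMATIONS

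In §§3 and 4 we write $y_k$ for $[k]$, and $N_y$ for the corresponding mean. A sequence $r_k\ge0$ defines the law $p_k\propto r_1\cdots r_k$ on $k\ge0$. For the state (2.1), these *ratios* are $r_k=x/y_k$. We start with the standard likelihood ratio comparison.

**Lemma 1.** *If $r_k\le\tilde r_k$ for all $k$, and $\tilde p$ has finite mean, then the mean of $p$ is at most that of $\tilde p$. Equality holds only if $p=\tilde p$.*

*Proof.* The difference of the means is $\sum_{k<l}(l-k)(p_k\tilde p_l-p_l\tilde p_k)$, and each term is nonnegative. If the terms with $k=0$ vanish, the laws coincide. ∎

**Lemma 2.** *Let $y^\circ$ have finite length $L$, and let $y$ have length at least $L$. If $\nu_n\le\nu_n^\circ$ for all $n\le L$, then $y$ has length $L$ and is proportional to $y^\circ$.*

*Proof.* Rescale so that $\max_{k\le L}y_k/y^\circ_k=1$, with the maximum attained at $k=a$. Then $y_a/y_k\ge y_a^\circ/y_k^\circ$ for every $k$. By Lemma 1, $\nu_a>\nu_a^\circ$ unless $y=y^\circ$. ∎

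For infinite length, this maximum need not be attained. The next lemma removes that difficulty without any assumption on growth.

**Lemma 3.** *Let $y,\tilde y$ be infinite monotone deformations with $\tilde\nu_k\le\nu_k$ for all $k$. Put $v_k=\log(\tilde y_k/y_k)$, $M_n=\max_{k\le n}v_k$ and $M=\sup_kv_k$. Then, for all $n\geq1$,*

$$
M_n-v_{n+1}\le\log3,
\tag{3.1}
$$

$$
1-e^{v_{n+1}-M_n}\le\bigl(6(M-M_n)\bigr)^{1/4}\qquad\text{if }M<\infty .
\tag{3.2}
$$

*Proof.* Choose $a\le n$ with $v_a=M_n$. Let $p$ be the law with ratios $r_k=y_a/y_k$, whose mean is $\nu=\nu_a$. Put

$$
\rho=r_{n+1}\le1,\qquad \sigma=e^{M_n-v_{n+1}},\qquad \eta=n+1-\nu .
$$

Monotonicity gives $p_{n+1}\le p_n$ and $p_{n+1+i}\le\rho^ip_{n+1}$. The other deformation has the ratios $\tilde r_k=\tilde y_a/\tilde y_k=r_ke^{M_n-v_k}$. Since $\tilde r_{n+1}\le1$, we have

$$
\rho\sigma\le1 .
\tag{3.3}
$$

Because $\nu$ is the mean of $p$, we can define

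$$
T=\sum_{k\le n}(\nu-k)p_k=\sum_{i\ge0}(\eta+i)p_{n+1+i}.
\tag{3.4}
$$

Let $0\le\lambda\le e^{M_n-M}$. Then $\tilde r_k\ge r_k$ for $k\le n$, $\tilde r_{n+1}=\sigma r_{n+1}$, and $\tilde r_k\ge\lambda r_k$ for $k\ge n+2$. Consider the weights $p_k$ at $k\le n$ and $\sigma\lambda^ip_{n+1+i}$ at $n+1+i$. By Lemma 1, their mean is at most $\tilde\nu_a\le\nu$. This means

$$
\sigma\sum_{i\ge0}(\eta+i)\lambda^ip_{n+1+i}\le T .
\tag{3.5}
$$

If $\rho\ge1/3$, then (3.1) follows from (3.3). Suppose $\rho<1/3$. The mean $\nu$ is at most the conditional mean on $\{k\ge n\}$. Comparison with a geometric law bounds the latter by $n+\rho/(1-\rho)$. Hence $\eta\ge(1-2\rho)/(1-\rho)>0$. Taking $\lambda=0$ in (3.5), we obtain

$$
\sigma\le\frac1\eta\sum_{i\ge0}(\eta+i)\rho^i=\frac1{1-\rho}+\frac{\rho}{\eta(1-\rho)^2}\le\frac1{1-2\rho}<3 .
$$

This proves (3.1).

For (3.2) we may assume $\sigma>1$, so that $\rho<1$. Put $\epsilon=M-M_n$, $\lambda=e^{-\epsilon}$ and $\eta_*=\max(\eta,1/2)$. We have $T\ge\eta_*p_{n+1}$. This follows from the second form in (3.4) if $\eta\ge1/2$, and from the first form otherwise. Using $1-\lambda^i\le\epsilon i$, and $\eta+i\le3i\eta_*$ for $i\ge1$, we find from (3.5)

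$$
T\Bigl(1-\frac1\sigma\Bigr)\le\sum_{i\ge1}(\eta+i)(1-\lambda^i)p_{n+1+i}\le3\epsilon T\sum_{i\ge1}i^2\rho^i\le\frac{6\epsilon T}{(1-\rho)^3}.
$$

By (3.3), $1-\rho\ge1-1/\sigma$. Therefore $(1-1/\sigma)^4\le6\epsilon$. ∎

## 4. DETERMINATION OF THE DEFORMATION FROM ITS CELLS

We call a nondecreasing sequence $(\nu_n)_{n\ge1}$ *blocked* if some monotone deformation $y^\circ$ of finite length $L$ has $\nu_n^\circ\ge\nu_n$ for all $n\le L$.

**Theorem 1.** *Let $\nu_1\le\nu_2\le\cdots$ be real numbers.*

1. *Up to scale, at most one deformation has these matching numbers.*
2. *Such a deformation exists if and only if the sequence is not blocked.*
3. *In particular, it exists if $\nu_1>1/2$ and $\nu_n\ge n-1/2$ for all $n$.*
4. *If two infinite monotone deformations satisfy $\tilde\nu_n\le\nu_n$ for all $n$, then $y_n/y_k\le3\,\tilde y_n/\tilde y_k$ for all $k<n$.*

*Proof.* Statement 4 is the relation (3.1).

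For statement 1, two solutions are monotone by §2, and Lemma 3 applies in both directions. By (3.1), $|v_n-v_1|\le\log3$, so $v$ is bounded. Then (3.2) gives $v_n\to\sup v$. Exchanging the two solutions gives $v_n\to\inf v$. Hence $v$ is constant.

The necessity in statement 2 is Lemma 2. Suppose conversely that the sequence is not blocked. We use a discrete Perron method, of the kind used for the Monge–Ampère equation in Ref. [12].

*(a) An a priori bound.* For each $n$ there is a constant $K_n$ with the following property. Every infinite, positive, nondecreasing $y$ with $N_y(y_k)\ge\nu_k$ for $k\le n$ satisfies $y_{n+1}\le K_ny_1$.

Otherwise, take the least $n$ for which this fails. There are then such sequences with $y_1=1$, with $y_1,\dots,y_n$ bounded, and with $y_{n+1}\to\infty$. Along a subsequence, the first $n$ entries converge to a monotone deformation $y^\circ$ of length $n$. The terms beyond level $n$ are dominated by a geometric series of ratio $y_n/y_{n+1}\to0$. Thus $\nu_k^\circ\ge\nu_k$ for $k\le n$, and the sequence is blocked, a contradiction.

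*(b) The first $m$ equations.* Consider the sequences with

$$
0<y_1\le\dots\le y_m\le1-\epsilon,\qquad y_k=1\ \ (k>m),\qquad N_y(y_n)\ge\nu_n\ \ (n\le m).
$$

For $y_1=\dots=y_m=1-\epsilon$, the means are at least $(1-\epsilon)/\epsilon$. So this set is nonempty for small $\epsilon$. It is compact, because (a) gives $y_1\ge1/K_m$. Choose an element minimizing $y_1+\dots+y_m$.

Suppose that $N_y(y_n)>\nu_n$ for some $n\le m$, and take the first such $n$. Then $n=1$ or $y_{n-1}<y_n$, because $\nu_{n-1}\le\nu_n$. Lowering $y_n$ slightly preserves the order and the $n$-th inequality. It raises the other means, by Lemma 1. This contradicts minimality, so all $m$ equations hold.

*(c) The limit $m\to\infty$.* Rescale these solutions to $y_1=1$. By (a), a subsequence converges entry by entry to a nondecreasing sequence $y$. By Lemma 1, the law at $x=y_n$, cut off at any finite level, has mean at most $\nu_n$.

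If $y$ were constant from $y_n$ on, the weights of this law would be eventually constant. The cut-off means would then be unbounded. Hence, for each $n$, some $y_l$ exceeds $y_n$. The approximating laws therefore have uniformly geometric tails, and $N_y(y_n)=\nu_n$ follows.

For statement 3, take a deformation of finite length $L$. At $x=y^\circ_L$ we have $p_{L-1}=p_L$. Hence $\nu_L^\circ\le L-1/2$, with equality only for $L=1$. Such a deformation cannot block the sequence. ∎

The first blocking conditions are explicit. Length one requires $\nu_1>1/2$. For $y^\circ=(t,1)$ with $0<t\le1$, we find $\nu_1^\circ=(1+2t)/(2+t)$ and $\nu_2^\circ=2-\nu_1^\circ$. So length two requires $\nu_1+\nu_2>2$.

Statement 4 may be applied with the ordinary boson, for which $\nu_n=n$. For a monotone deformation with $[1]=1$, the condition $\nu_n\le n$ for all $n$ forces $[n]\ge n/3$. The opposite condition forces $[n]\le3n$.

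## 5. EQUAL CELLS AND THE HOLSTEIN–PRIMAKOFF REPRESENTATION

**Theorem 2.** *A deformation of any length has $\nu_n=Cn$ for all $n\le L$ if and only if, up to scale,*

$$
f_0(n)=\sqrt{1+\kappa n},\qquad C=\frac1{1-\kappa},
\tag{5.1}
$$

*in one of the following three cases:*

1. *$\kappa=0$ and $L=\infty$;*
2. *$0<\kappa<1$ and $L=\infty$;*
3. *$\kappa=-1/L$ and $L<\infty$.*

*Proof.* For (5.1) we have $[n]=n/(1+\kappa(n-1))$ and $\Gamma=(1-\kappa x)^{-1/\kappa}$, read as $e^x$ for $\kappa=0$. Hence $N=x/(1-\kappa x)$ and $\nu_n=n/(1-\kappa)$.

Conversely, let $\nu_n=Cn$. Then $C>0$, and the deformation is monotone. If $L<\infty$, compare it with case 3. One of the two sequences of matching numbers dominates the other, so Lemma 2 gives the claim.

If $L=\infty$ and $C<1$, the sequence is blocked by case 3 with a length $L'$ such that $L'/(L'+1)\ge C$. Thus $C\ge1$. Cases 1 and 2 realize every such $C$, and Theorem 1 gives uniqueness. ∎

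In cases 2 and 3, the operator $\hat c^*f_0(\hat N)$ is proportional to the Holstein–Primakoff raising operator of $su(1,1)$ and $su(2)$, respectively. The states $|c\rangle\propto\exp(\gamma\hat c^*f_0(\hat N))|0\rangle$ are then Perelomov's coherent states [13]. These functions are the reciprocals of the first two functions in §5 of Ref. [1], where $\hat\gamma$ itself is a generator.

The case $C=1$ says that $\Phi(n)=[n]$ for all $n$ only for the undeformed boson. So for every genuine deformation, the variational counterpart differs from the classical $f$-oscillator $|\gamma|^2=[N]$, even at integer $N$.

## 6. INVERSION OF THE CANONICAL VARIABLE WITHIN HALF A BOSON

We extend $[n]$ to real arguments $w\ge0$ by linear interpolation.

**Theorem 3.** *For an infinite monotone deformation and all $N\ge0$,*

$$
\Phi(N)\ge[N]\qquad\text{if }[n]\text{ is convex on }n\ge0,
\tag{6.1}
$$

$$
\Phi(N)<[N+\tfrac12]\qquad\text{if }[n]^2\ge[n-1][n+1]\text{ for all }n\ge1 .
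\tag{6.2}
$$

*Neither shift, $0$ or $1/2$, can be improved, even when both hypotheses hold.*

*Proof.* The relation (6.1) is Jensen's inequality applied to $x=\langle c|[\hat N]|c\rangle$.

For (6.2), we show that $N([w])>w-1/2$ for $w\ge1/2$. If $w\le1$, cutting off at level one gives $N([w])>w/(1+w)\ge w-1/2$.

Now let $w=n+\theta$, with $n\ge1$ and $0\le\theta\le1$. Put $Q=[n]/[n+1]$. We have $Q<1$, since otherwise the sequence would be eventually constant. Write $[w]=u[n]$, so that $u=1+\theta(Q^{-1}-1)$.

Log-concavity gives $[k]\le[n]Q^{n-k}$ for all $k\ge1$. The ratios at $x=[w]$ are therefore at least $uQ^{k-n}$. We apply Lemma 1, and then extend the comparison weights to negative $k$, which lowers the mean strictly. With $j=k-n+1$, this gives

$$
N([w])>n-1+\mu(u),\qquad \mu(u)=u\frac{d}{du}\log\sum_{j\in\mathbb Z}u^jQ^{j(j-1)/2}.
$$

By Jacobi's triple product, the sum equals $\prod_{i\ge0}(1-Q^{i+1})(1+uQ^i)(1+u^{-1}Q^{i+1})$. Hence

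$$
\mu(u)=\sum_{i\ge0}\frac{uQ^i}{1+uQ^i}-\sum_{i\ge1}\frac{Q^i}{u+Q^i}.
$$

This function is concave in $u$, term by term, with $\mu(1)=1/2$ and $\mu(Q^{-1})=3/2$. Thus $\mu(u)\ge1/2+\theta$, as required.

The ordinary boson gives equality in (6.1). For $[n]=nq^{1-n}$, we have $\nu_1\to1/2$ as $q\to0$, so the shift in (6.2) is sharp. ∎

Both hypotheses hold for the following four examples of Ref. [1], with $0<q<1$ and $n^0>0$:

$$
[n]=\frac{q^n-q^{-n}}{q-q^{-1}},\qquad nq^{1-n},\qquad \frac{1-q^{-2n}}{1-q^{-2}},\qquad \frac{n(n+n^0-1)}{n^0}.
\tag{6.3}
$$

The second is the form of Penson and Solomon [14], and the last is the $su(1,1)$ form. In all these cases, for $z\ne0$,

$$
\gamma=\frac z{|z|}\sqrt{[\,|z|^2+\vartheta\,]}\qquad\text{for some }0\le\vartheta<\tfrac12 .
$$

## 7. EXAMPLE — Amplified Oscillation at All Times —

We consider

$$
\hat H=i\zeta(\hat\gamma^*-\hat\gamma),\qquad\zeta>0 .
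\tag{7.1}
$$

For the last form in (6.3), this is the oscillator of §6 of Ref. [1] with its number term set to zero, as for a resonant drive in the rotating frame. The sign of the coupling is absorbed in $\hat c$.

We assume that

$$
[1]=1,\qquad [n]\text{ is convex},\qquad b_n=\sqrt{[n]}\text{ is concave on }n\ge0 .
\tag{7.2}
$$

This includes the $su(1,1)$ form for $n^0\ge1$, and $[n]=n^a$ for $1\le a\le2$. Both parts of Theorem 3 apply.

Start from $|c\rangle$ with real $\gamma=\gamma_0\ge0$ and mean boson number $N_0$. The variational equation is $\dot\gamma=\zeta\Phi'(N)$, which gives $\dot N=2\zeta\sqrt{\Phi(N)}$. Its solution $N(t)$ obeys

$$
\tau(N(t))=\tau(N_0)+\zeta t,\qquad \tau(N)=\int_0^N\frac{dw}{2\sqrt{\Phi(w)}} .
\tag{7.3}
$$

Let $\langle\cdot\rangle_t$ denote the expectation in the exact state $e^{-i\hat Ht}|c\rangle$.

**Theorem 4.** *For every deformation obeying (7.2), every $\gamma_0\ge0$ and every $t\ge0$,*

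$$
\bigl\langle\,|\tau(\hat N)-\tau(N(t))|\,\bigr\rangle_t\le8 .
\tag{7.4}
$$

Thus, with probability at least $1-8/(\zeta T)$, the measured boson number lies between the variational values $N(t-T)$ and $N(t+T)$. Here the trajectory is continued backward to the origin, and is set to zero before that.

*Proof.* We put $\zeta=1$.

*(a) Preparations.* Let $\delta_n=b_n-b_{n-1}$ and $B_n=[n+1]-[n]$. By (7.2),

$$
1=\delta_1\ge\delta_2\ge\cdots>0,\qquad 1=B_0\le B_1\le\cdots,\qquad \sqrt n\le b_n\le n,\qquad \delta_n\le b_n/n .
$$

Let $s(w)$ be the linear interpolation of $s_n=\sum_{k=1}^n1/(2b_k)$, so that $s_n\le\sqrt n\le b_n$. By Theorem 3, both $\tau'(w)$ and $s'(w)$ lie between $1/(2\sqrt{[w+1]})$ and $1/(2\sqrt{[w]})$. Hence

$$
\int_0^\infty|\tau'-s'|\,dw\le\int_0^1\frac{dw}{2\sqrt w}=1 .
\tag{7.5}
$$

It therefore suffices to prove $\langle|u|\rangle_t\le7$, where $u_n=s_n-s(N_0)-t$.

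Since $\sum1/b_n=\infty$, Carleman's criterion [15] makes $\hat H$ essentially self-adjoint. The exact amplitudes are real and satisfy $\dot\psi_n=b_n\psi_{n-1}-b_{n+1}\psi_{n+1}$. For a function $G$ of the boson number,

$$
\frac d{dt}\langle G\rangle_t=\sum_{n\ge1}2b_n(G_n-G_{n-1})\psi_{n-1}\psi_n .
\tag{7.6}
$$

We first apply this to $G_n=\min(n+1,l)^4$, for which the sum is finite. Since $b_n\le n$, Gronwall's inequality bounds $\langle\hat N^4\rangle_t$ locally in $t$. The series below have coefficients $O(n^2)$, so their termwise differentiation is justified.

*(b) The exact state does not lag behind.* We use a positive commutator argument, in the spirit of Ref. [16]. Put

$$
A=\sum_{n\ge1}\psi_{n-1}\psi_n\le1,\qquad X=\langle\hat\gamma+\hat\gamma^*\rangle_t=2\sum_{n\ge1}b_n\psi_{n-1}\psi_n .
$$

Then $d\langle s\rangle_t/dt=A$ and $\dot X=2\sum B_n\psi_n^2$. With $\beta_n=B_n-1\ge0$, define

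$$
\Lambda_n=\sum_{j=1}^n\frac{1+\sqrt{\beta_{j-1}\beta_j}}{b_j}.
$$

The relation (7.6) and the Cauchy–Schwarz inequality give

$$
\frac d{dt}\bigl(\langle\Lambda\rangle_t-X\bigr)\le2A+2\sum\beta_n\psi_n^2-2\sum B_n\psi_n^2=-2(1-A).
\tag{7.7}
$$

Next, let $d_n=b_n+b_{n+1}-1-\Lambda_n$. We claim that $0\le d_n\le3$. We have $d_0=0$, and direct expansion gives

$$
d_j-d_{j-1}=\frac{\delta_j^2-\delta_{j+1}^2}{2b_j}+\frac{(\sqrt{\beta_j}-\sqrt{\beta_{j-1}})^2}{2b_j}.
\tag{7.8}
$$

Both terms are nonnegative. The first terms sum to at most $1/2$. For the second terms, we use

$$
0\le\beta_j-\beta_{j-1}=\delta_j^2+\delta_{j+1}^2-2b_j(\delta_j-\delta_{j+1})\le2\delta_j\delta_{j+1}.
$$

The indices with $j=1$ or $B_j\le2$ form an initial segment. On it, each term is at most $(\beta_j-\beta_{j-1})/2$ and $\beta_j\le2$, so these terms sum to at most $1$. For the remaining indices, $\beta_j\ge B_j/2\ge b_j\delta_{j+1}$. The term is then at most

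$$
\frac{(\beta_j-\beta_{j-1})^2}{2b_j\beta_j}\le\frac{2\delta_j^2\delta_{j+1}}{b_j^2}\le\frac2{j^2},
$$

and $\sum_{j\ge2}2/j^2<3/2$. This proves the claim.

Since $X\le\langle b_{\hat N}+b_{\hat N+1}\rangle_t$, we obtain $\langle\Lambda\rangle_t-X\ge-4$ at all times. At $t=0$, we have $X=2\gamma_0$ and

$$
\langle\Lambda\rangle_0\le2\langle b_{\hat N}\rangle_0\le2\langle[\hat N]\rangle_0^{1/2}=2\gamma_0 .
$$

Integrating (7.7) gives $\int_0^t(1-A)\,dt'\le2$. Therefore

$$
\langle u\rangle_t\ge\langle u\rangle_0-2 .
\tag{7.9}
$$

*(c) The exact state does not run ahead.* Put $g(u)=\min\{(u-1)_+^2,1\}$ and $F(u)=\int_{-\infty}^ug$, where $u_+=\max(u,0)$. Then $F(u)\le u_+\le F(u)+5/3$. The function $g$ is nondecreasing, and $g(u)-u^2$ is concave.

Let $h_n=1/(2b_n)$. Let $m_n$ be the average of $g$ on $[u_n-h_n,u_n]$, with $m_0=0$. By (7.6),

$$
\frac d{dt}\langle F(u)\rangle_t=\sum_{n\ge1} m_n\psi_{n-1}\psi_n-\sum_{n\ge0} g(u_n)\psi_n^2\le\sum_{n\ge0}\Bigl(\frac{m_n+m_{n+1}}2-g(u_n)\Bigr)\psi_n^2 .
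$$

The bracket vanishes for $n=0$, because $u_1\le1/2$. For $n\ge1$ we have $h_{n+1}\le h_n$, so $(m_n+m_{n+1})/2$ is at most the average of $g$ on $[u_n-h_n,u_n+h_n]$. The bracket is therefore at most $h_n^2/3$.

Moreover, the bracket vanishes unless $u_n+h_n>1$. In that case $b_n\ge s_n>t+1/2$. Hence the derivative is at most $1/(3(2t+1)^2)$, whose integral over $t\ge0$ is $1/6$. We conclude that

$$
\langle u_+\rangle_t\le\langle u_+\rangle_0+\frac{11}6 .
\tag{7.10}
$$

*(d) The initial width.* The relations (7.9), (7.10) and $|u|=2u_+-u$ give

$$
\langle|u|\rangle_t\le\langle|u|\rangle_0+\frac{17}3 .
$$

If $N_0=0$, the first term on the right vanishes. Otherwise, $s'(w)\le1/(2\sqrt w)$ gives $|s_n-s(N_0)|\le|n-N_0|/\sqrt{N_0}$.

Convexity makes $f_0(n)^2=(n+1)/[n+1]$ nonincreasing. Using $(n+1)p_{n+1}=xf_0(n)^2p_n$ and Chebyshev's association inequality, we obtain

$$
\langle\hat N(\hat N-1)\rangle_0=x\langle\hat Nf_0(\hat N)^2\rangle_0\le xN_0\langle f_0(\hat N)^2\rangle_0=N_0^2 .
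$$

The variance is thus at most $N_0$, so $\langle|u|\rangle_0\le1$. Hence $\langle|u|\rangle_t\le20/3<7$. ∎

The constant in (7.4) cannot be replaced by a function of $t$ tending to zero. For $[n]=n^2$, $\gamma_0=0$ and $\zeta=1$, the exact solution is $\psi_n=\tanh^nt/\cosh t$. The law of $\hat N/\sinh^2t$ tends to an exponential law. By (7.5), $\tau(N)-\frac12\log N$ converges. So $\tau(\hat N)-t$ has a nondegenerate limit law.

In the same example, the variational state has variance at most $N(t)=O(e^{2t})$. It is therefore concentrated on $O(e^{3t/2})$ levels, each of which has exact probability $O(e^{-2t})$. The overlap of the two states tends to zero, although (7.4) continues to hold. An estimate of the error in norm could not give Theorem 4.

## 8. CONCLUDING REMARKS

We add two remarks, (A) and (B).

(A) The first three forms in (6.3) grow too fast for Theorem 4, and this reflects a real obstruction. The bound (7.5) needs only $[1]=1$ and the two hypotheses of Theorem 3. Under them, the variational trajectory (7.3) reaches infinity in finite time exactly when $\sum[n]^{-1/2}<\infty$. For log-concave $[n]$, the criteria of Carleman and Berezanskii [15] say that this is exactly the case in which (7.1) is not essentially self-adjoint. The classical counterpart therefore detects when the quantum motion needs an additional boundary condition.

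(B) We do not claim that the constants $3$ in Theorem 1 and $8$ in Theorem 4 are optimal. Theorem 1 does not treat infinite non-monotone deformations, and Theorem 4 does not treat detuning or incoming initial states. For several kinds of bosons, it is natural to ask whether equal cells single out products of the ordinary, $su(M+1)$ and $su(N,1)$ coherent states. Lemma 3 uses the linear order of the levels, so that question remains open here.
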